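\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CMT}{Corollary to Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}

\title{Total Curvatures of Model Surfaces and\\
Busemann Functions: A Proof by Sturm Comparison\footnote{
Mathematics Subject Classification: 53C21, 53C22.
Keywords: Busemann function, radial curvature, von Mangoldt surface.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the radial curvature of a complete non-compact Riemannian manifold be bounded from below by that of a von Mangoldt surface of revolution of total curvature greater than $\pi$. Kondo and Tanaka proved that every Busemann function is then an exhaustion, and that one compact set contains the critical points of all of them. We give a short proof based on the first and second variation formulas and Sturm's comparison theorem. It needs neither a triangle comparison theorem nor the structure of the cut loci of the model, and it gives explicit constants.
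\end{abstract}

\section{Introduction}

The total curvature of an open surface governs the behaviour of its rays. Shiohama \cite{S} showed, for instance, that on a complete Riemannian plane of total curvature greater than $\pi$ every Busemann function is an exhaustion. Kondo and Tanaka \cite{KT1} carried this result to all dimensions by placing the hypothesis on a surface that bounds the radial curvature from below. The aim of this article is a simpler proof of their theorem.

We first fix the terminology. A \emph{model surface} $(\wt M,\tilde p)$ is a plane with a smooth metric
\[
dt^2+f(t)^2d\theta^2,\qquad f(0)=0,\quad f'(0)=1,\quad f>0\ \text{ on }(0,\infty),
\]
in polar coordinates about $\tilde p$. Its curvature is $G=-f''/f$, and its total curvature, when it exists, is $c(\wt M)=2\pi(1-\lim_{t\to\infty}f'(t))$. It is a \emph{von Mangoldt surface} if $G$ is non-increasing.

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension $n\ge2$. Fix $p\in M$ and put $r=d(p,\cdot)$. The \emph{radial curvature of $(M,p)$ is bounded from below by that of $\wt M$} if, along each unit speed minimal geodesic $\alpha$ from $p$, every plane containing $\alpha'(t)$ has sectional curvature at least $G(t)$.

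The \emph{Busemann function} of a ray $\gamma$ is $F_\gamma(x)=\lim_{t\to\infty}\{t-d(x,\gamma(t))\}$. It is an \emph{exhaustion} if its sublevel sets are compact. A ray from $q$ is \emph{asymptotic} to $\gamma$ if it is a limit of minimal geodesics from $q_i$ to $\gamma(t_i)$, where $q_i\to q$ and $t_i\to\infty$. Such rays exist from every point. The point $q$ is \emph{critical} for $F_\gamma$ if each unit vector at $q$ makes an angle at most $\pi/2$ with one of them.

\begin{MT}[Kondo--Tanaka \cite{KT1}]
Suppose that the radial curvature of $(M,p)$ is bounded from below by that of a von Mangoldt surface $\wt M$ with $c(\wt M)>\pi$. Then
\begin{enumerate}
\item[\rm(1)] $F_\gamma$ is an exhaustion for every ray $\gamma$;
\item[\rm(2)] some compact set, independent of $\gamma$, contains all critical points of $F_\gamma$.
\end{enumerate}
\end{MT}

\begin{CMT}[\cite{KT1}]
Such an $M$ has finite topological type and a compact isometry group.
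\end{CMT}

The proof in \cite{KT1} rests on four results:
\begin{itemize}
\item a Toponogov theorem for radial curvature \cite[Theorem 4.12]{KT2}, which extends that of \cite{IMS};
\item Tanaka's description of the cut loci of von Mangoldt surfaces \cite{T};
\item an estimate of the measure of rays on an open surface \cite[Theorem 6.2.1]{SST};
\item a differentiability criterion for Busemann functions, combined with the theorems of Rademacher and Fubini.
\end{itemize}
The later proof in \cite{KT3} treats more general models. It replaces the third item by an argument based on Cohn-Vossen's theorem on straight lines, and it keeps the other three.

We use none of these. The hypotheses on $\wt M$ enter only through the two inequalities
\begin{align}
&f'^2-ff''\le1\quad\text{on }[0,\infty),\label{H1}\\
&f'\le b\quad\text{on }[R,\infty),\quad\text{for some }R>0\text{ and }b\in(0,1/2).\label{H2}
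\end{align}
The first holds on every von Mangoldt surface, because $f'^2-ff''=f'^2+Gf^2$ equals $1$ at $0$ and has derivative $G'f^2\le0$. The second follows from $c(\wt M)>\pi$, which says that $\lim f'<1/2$.

We draw a ray of $M$ on $\wt M$, preserving arclength and the distance to the base point. With the polar angle as variable, the resulting curve satisfies a second order differential inequality. By \eqref{H1}, Sturm's theorem applies to this inequality on an interval of length $\pi$. This gives one comparison lemma (Lemma \ref{key}), and we apply it twice: to a minimal geodesic of $\wt M$, and to an explicit spiral provided by \eqref{H2}.

\begin{remark}
Developments of curves are due to Alexandrov; see \cite{AKP}. The substitution in Lemma \ref{key} is a form of Binet's classical substitution for central orbits. The total polar angle of rays within a von Mangoldt surface was studied by Belegradek, Choi and Innami \cite{BCI}. Hebda and Ikeda \cite{HI} base triangle comparison on the Hessian inequality together with a condition on cut loci. Inequality \eqref{H1} occurs in the isoperimetric problem for warped products \cite{GLW}. For von Mangoldt models, Lemma \ref{lower} can also be deduced from \cite{IMS}; our direct proof uses a continuity argument of the kind familiar from Toponogov's theorem. The plan of bounding an angle and then integrating along geodesics from $p$ is that of \cite{KT1}.
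\end{remark}

From now on the radial curvature of $(M,p)$ is bounded from below by that of a model $\wt M$ satisfying \eqref{H1} and \eqref{H2}. Geodesics have unit speed.

\section{Developments of Asymptotic Rays}

We use the \emph{first variation formula} in the following standard form (cf.\ \cite[Lemma 2.1]{IT}). If $c$ is a geodesic in a complete manifold and $z\ne c(0)$, then the right derivative of $d(z,c(s))$ at $s=0$ is the minimum of $-\langle c'(0),v\rangle$ over the initial velocities $v$ of the minimal geodesics from $c(0)$ to $z$.

Fix a ray $\gamma$ and put $F=F_\gamma-F_\gamma(p)$. Asymptotic rays will always be asymptotic to $\gamma$. The function $F$ is $1$-Lipschitz, so $|F|\le r$. Since $t-d(\cdot,\gamma(t))$ converges locally uniformly to $F_\gamma$, every asymptotic ray $\sigma$ satisfies
\begin{equation}\label{F1}
F(\sigma(s))=F(\sigma(0))+s.
\end{equation}
Hence $F\ge F(\sigma(0))+1-d(\cdot,\sigma(1))$, with equality at $\sigma(0)$. If $\alpha$ is a geodesic with $\alpha(t)=\sigma(0)$, the first variation formula gives
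\begin{equation}\label{F2}
D_+(F\circ\alpha)(t)\ge\cos\angle(\sigma'(0),\alpha'(t)),
\end{equation}
where $D_+$ is the lower right Dini derivative.

Call a function $w$ on an interval \emph{upper Lipschitz} if, on each compact subinterval, $w(s_2)-w(s_1)\le C(s_2-s_1)$ for some $C$ and all $s_1<s_2$. Then $w-Cs$ is monotone there, so $w'$ exists almost everywhere, and $w$ is non-increasing if $w'\le0$ almost everywhere. The property is preserved by adding a Lipschitz function, multiplying by a non-negative Lipschitz function, composing with an increasing Lipschitz function, and making an increasing bi-Lipschitz change of variable.

The first lemma is the usual Hessian comparison.

\begin{lemma}\label{hess}
Let $\sigma$ be a geodesic missing $p$, and let $u=r\circ\sigma$. Then the right derivative $u'$ is upper Lipschitz, and almost everywhere
\begin{equation}\label{H}
u''\le\frac{f'(u)}{f(u)}\,(1-u'^2).
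\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha:[0,t]\to M$ be a minimal geodesic from $p$ to $\sigma(s)$, and put $\psi=\angle(\sigma'(s),\alpha'(t))$. Vary $\alpha$ by moving its end point along $\sigma$, so that the normal part of the variation field is $f(\cdot)/f(t)$ times a parallel field. Since $\int_0^t(f'^2-Gf^2)=f(t)f'(t)$, the second variation formula yields
\[
u(s+h)\le u(s)+h\cos\psi+\frac{h^2}{2}\,\frac{f'(t)}{f(t)}\sin^2\psi+o(h^2).
\]
Thus $u-Cs^2$ is concave on any given compact interval when $C$ is large. Where $u$ is twice differentiable, $u'=\cos\psi$ and \eqref{H} follows.
\end{proof}

\begin{lemma}\label{dev}
Let $\sigma$ be a ray missing $p$, and suppose that $u=r\circ\sigma$ has $u'(0)<1$. Put
\[
\vp=\arccos u',\qquad \theta(s)=\int_0^s\frac{\sin\vp}{f(u)}\,ds .
\]
Then $\theta$ is an increasing, locally bi-Lipschitz map of $[0,\infty)$ onto an interval $[0,\Theta)$, and $s\mapsto(u(s),\theta(s))$ is a unit speed curve in $\wt M$, called the \emph{development} of $\sigma$. Moreover, $\cot\vp$ is upper Lipschitz and, with a dot denoting $d/d\theta$,
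\begin{equation}\label{D}
\dot u=f(u)\cot\vp,\qquad\dot\vp\ge-f'(u)\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ bound $|f'(u)/f(u)|$ on an interval $[0,S]$. By \eqref{H}, the functions $e^{2Cs}(u'-1)$ and $e^{-2Cs}(u'+1)$ are non-increasing there. In particular, if $u'$ took the value $-1$, it would keep that value forever, which is impossible since $u>0$. So $u'(0)<1$ and $u'(S)>-1$, and the two monotonicities bound $u'$ away from $\pm1$ on $[0,S]$.

It follows that $\theta$ is locally bi-Lipschitz and that $\cot\vp=u'/\sqrt{1-u'^2}$ is upper Lipschitz. The speed is one because $u'^2+f(u)^2\theta'^2=1$. Finally, \eqref{H} reads $\vp'\ge-f'(u)\sin\vp/f(u)$. Dividing this and $u'=\cos\vp$ by $\theta'$, we get \eqref{D}.
\end{proof}

We compare developments with curves that satisfy the opposite inequality. A \emph{barrier} is a smooth curve $\theta\mapsto(\tilde u(\theta),\theta)$, $0\le\theta\le\pi$, in $\wt M\setminus\{\tilde p\}$ whose angle $\tilde\vp\in(0,\pi)$ with $\partial/\partial t$ satisfies
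\begin{equation}\label{B}
\dot{\tilde u}=f(\tilde u)\cot\tilde\vp,\qquad\dot{\tilde\vp}\le-f'(\tilde u).
\end{equation}
The first relation just defines the angle. Equality in the second is the geodesic equation of $\wt M$. Writing $\tilde d$ for the distance of $\wt M$, we set
\[
B_T(t)=T-\tilde d\bigl((t,0),(T,\pi)\bigr)\qquad(T>0,\ t\ge0).
\]

\begin{lemma}\label{key}
Let $\alpha:[0,t]\to M$ be a minimal geodesic from $p$ to a point $q$ with $F(q)>-t$, and let $\sigma$ be an asymptotic ray from $q$. If some barrier from $(t,0)$ to $(T,\pi)$ satisfies $\tilde\vp(0)\le\angle(\sigma'(0),\alpha'(t))$, then
\[
F(q)<B_T(t).
\]
\end{lemma}

\begin{proof}
The ray $\sigma$ misses $p$, since otherwise \eqref{F1} would give $F(q)=-t$. By the first variation formula, $u'(0)\le\cos\tilde\vp(0)<1$. So Lemma \ref{dev} applies, and $\vp(0)\ge\tilde\vp(0)$. We claim that, as functions of $\theta$,
\begin{equation}\label{claim}
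u\le\tilde u\quad\text{on }[0,\min\{\pi,\Theta\}).
\end{equation}

Put $Q(x)=\int_1^xf^{-2}$ and $N=f'/f$. The first relation in \eqref{D} gives
\[
\frac{d}{d\theta}Q(u)=\frac{\cot\vp}{f(u)},\qquad
\frac{d^2}{d\theta^2}Q(u)=N(u)-\frac{\dot\vp+f'(u)}{f(u)\sin^2\vp},
\]
and the same identities hold for the barrier. Let $v=Q(u)-Q(\tilde u)$. Its right derivative $\dot v$ is upper Lipschitz, $v(0)=0$, and $\dot v(0)\le0$. By \eqref{D} and \eqref{B}, almost everywhere
\[
\ddot v\le N(u)-N(\tilde u)=-kv.
\]
Here $k(\theta)$ is the mean value, with respect to $dQ$, of $-dN/dQ=f'^2-ff''$ between $u(\theta)$ and $\tilde u(\theta)$. Thus $k$ is continuous, and $k\le1$ by \eqref{H1}.

Given $0<\theta_1<\min\{\pi,\Theta\}$, solve $\ddot y+ky=0$ with $y(\theta_1)=0$ and $\dot y(\theta_1)=-1$. Since $k\le1$ and $\theta_1<\pi$, Sturm's comparison theorem shows that $y>0$ on $[0,\theta_1)$. The Wronskian $W=\dot vy-v\dot y$ is then upper Lipschitz with $\dot W=y(\ddot v+kv)\le0$. Hence
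\[
v(\theta_1)=W(\theta_1)\le W(0)=\dot v(0)y(0)\le0,
\]
which proves \eqref{claim}.

As $\sigma$ is a ray, $u$ is unbounded, so \eqref{claim} forces $\Theta>\pi$. The development therefore reaches $\theta=\pi$ at some arclength $s_1$, and $u(s_1)\le T$. Follow it to that point and then go out along the meridian to $(T,\pi)$. This path has length $s_1+T-u(s_1)$, so $u(s_1)-s_1\le B_T(t)$. For $s>s_1$, we now use \eqref{F1}, $F\le r$ and $u'<1$ to get
\[
F(q)=F(\sigma(s))-s\le u(s)-s<u(s_1)-s_1\le B_T(t).\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

Fix an asymptotic ray $\beta$ from $p$. Call a minimal geodesic $\alpha$ from $p$ \emph{generic} if $\alpha'(0)\ne-\beta'(0)$. The points lying on no generic geodesic are contained in a single geodesic. Since $n\ge2$, the generic geodesics cover a dense subset of $M$. For generic $\alpha$, \eqref{F2} gives $D_+(F\circ\alpha)(0)>-1$. As $F$ is $1$-Lipschitz, it follows that
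\begin{equation}\label{gen}
F(\alpha(t))>-t\qquad\text{for }t>0.
\end{equation}

\begin{lemma}\label{lower}
$F(q)\ge B_T(r(q))$ for all $q\in M$ and $T>0$.
\end{lemma}

\begin{proof}
By density, it is enough to prove that $g(t)=F(\alpha(t))-B_T(t)$ is non-negative for generic $\alpha$. We have $g(0)=0$, and the right derivative of $B_T$ at $0$ is $-1$ by the first variation formula. So $g(t)>0$ for small $t>0$. Suppose that $g(t_2)<0$, and let $t_1>0$ be the last zero of $g$ before $t_2$.

By the first variation formula, the right derivative of $B_T$ at $t_1$ is $\cos\tilde\vp(0)$, where $\tilde\vp(0)$ is the initial angle with $\partial/\partial t$ of some minimal geodesic from $(t_1,0)$ to $(T,\pi)$. Its length is $T-F(\alpha(t_1))<T+t_1$ by \eqref{gen}, so it misses $\tilde p$. By Clairaut's relation, after a reflection if necessary, $\theta$ has positive derivative along it. The total increase of $\theta$ is an odd multiple of $\pi$. It equals $\pi$, for otherwise dividing $\theta$ by that odd number would give a shorter curve with the same end points. Thus this geodesic is a barrier.

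Let $\sigma$ be an asymptotic ray from $\alpha(t_1)$. Since $g<0$ on $(t_1,t_2]$, \eqref{F2} gives
\[
\cos\angle(\sigma'(0),\alpha'(t_1))\le D_+(F\circ\alpha)(t_1)\le\cos\tilde\vp(0).
\]
Lemma \ref{key} now yields $g(t_1)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{angle}
Let $\alpha:[0,t]\to M$ be a minimal geodesic from $p$ to $q$, where $t\ge R$ and $F(q)>-t$. Then $\angle(\sigma'(0),\alpha'(t))\le b\pi$ for every asymptotic ray $\sigma$ from $q$.
\end{lemma}

\begin{proof}
If not, choose $\vp_0\in(b\pi,\pi/2)$ smaller than this angle. Put $\tilde\vp=\vp_0-b\theta$, which lies in $(0,\pi/2)$ for $0\le\theta\le\pi$, and solve
\[
\dot{\tilde u}=f(\tilde u)\cot\tilde\vp,\qquad\tilde u(0)=t.
\]
The solution is increasing. It exists on all of $[0,\pi]$, because $f$ grows at most linearly by \eqref{H2}. Since $\tilde u\ge R$, we have $\dot{\tilde\vp}=-b\le-f'(\tilde u)$, so we have constructed a barrier. With $T=\tilde u(\pi)$, Lemma \ref{key} gives $F(q)<B_T(t)$, contrary to Lemma \ref{lower}.
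\end{proof}

We can now prove a quantitative form of the Main Theorem.

\begin{theorem}\label{quant}
Suppose that the radial curvature of $(M,p)$ is bounded from below by that of a model satisfying \eqref{H1} and \eqref{H2}. Let $\gamma$ be a ray and let $r(q)>R$. Then
\begin{equation}\label{growth}
F_\gamma(q)-F_\gamma(p)\ge(r(q)-R)\cos b\pi-R.
\end{equation}
Furthermore,
\begin{equation}\label{acute}
\angle\bigl(\sigma'(0),\alpha'(r(q))\bigr)\le b\pi
\end{equation}
for every ray $\sigma$ from $q$ asymptotic to $\gamma$ and every minimal geodesic $\alpha$ from $p$ to $q$.
\end{theorem}

\begin{proof}
Along a generic geodesic $\alpha$, \eqref{gen}, Lemma \ref{angle} and \eqref{F2} give $D_+(F\circ\alpha)(t)\ge\cos b\pi$ at every $t\ge R$. Since $F\circ\alpha$ is continuous and $F(\alpha(R))\ge-R$, we obtain \eqref{growth} on generic geodesics, and then for all $q$ by density. In particular $F(q)>-r(q)$ whenever $r(q)>R$. So Lemma \ref{angle} applies to every $\alpha$ and gives \eqref{acute}.
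\end{proof}

\begin{proof}[Proof of Main Theorem]
As shown in the introduction, $\wt M$ satisfies \eqref{H1} and \eqref{H2}. Since $\cos b\pi>0$, \eqref{growth} shows that the closed sets $\{F_\gamma\le a\}$ are bounded, hence compact. This proves (1).

If $r(q)>R$, then by \eqref{acute} the vector $-\alpha'(r(q))$ makes an angle at least $\pi-b\pi>\pi/2$ with every asymptotic ray from $q$. So $q$ is not critical for $F_\gamma$. Hence the closed ball $\{r\le R\}$, which does not depend on $\gamma$, has the property in (2).
\end{proof}

\section{Proof of Corollary}

We argue as in \cite{KT1}. If $r(q)>R$, then by \eqref{acute} an asymptotic ray from $q$ makes an obtuse angle with every minimal geodesic from $q$ to $p$. So $r$ has no critical point outside $\{r\le R\}$. By the Isotopy Lemma \cite{Gv}, $M$ is homeomorphic to the interior of a compact manifold with boundary.

By \eqref{F2} and \eqref{acute}, every Busemann function is strictly increasing beyond radius $R$ along minimal geodesics from $p$. Its minimum points therefore lie in $\{r\le R\}$. Let $q_0$ be a minimum point of the exhaustion $F_\gamma$. An isometry $h$ takes $q_0$ to a minimum point of $F_{h\circ\gamma}$, so the orbit of $q_0$ is bounded. The isometry group acts properly on $M$ (see \cite{MS}), and hence it is compact. \qed

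\end{document}
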